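# Bose-Einstein condensation and an infinite order transition in quantum group boson gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature behavior of the boson gas with $SU_q(N)$ symmetry, $q>1$, in boxes and harmonic traps of any dimension. The condensation and the jump in the heat capacity found by Ubriaco occur if and only if the lowest one-particle level is zero or at most exponentially small in the volume. Hard walls, or the zero-point energy of a trap, remove both. A phase transition nevertheless remains at the same temperature $T_c$, and it is of infinite order. The $k$-th derivative of the pressure grows there on the scale $(k!)^2$, with an asymptotic form that we obtain exactly. We also prove that $T_c$ increases strictly with $q$, and that in a three-dimensional box its shift and the jump both start as $(\ln q)^{1/2}$.

PACS number(s): 05.30.-d

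## 1 Introduction

A quantum group can be made an internal symmetry of a many-body system by replacing the canonical commutation relations with covariant ones [1]. The thermodynamics of the resulting boson gas was taken up by Ubriaco [2]. In terms of ordinary bosons, its Hamiltonian couples the particles that share a one-particle level, with a strength set by $q$.

In Reference [3], Ubriaco found that for $q>1$ the three-dimensional $SU_q(2)$ gas undergoes Bose-Einstein condensation (BEC), with a jump in the heat capacity $C_v$. His numerical evaluation indicated that $T_c$ and the jump grow with $q$, most rapidly near $q=1$. Reference [4] extended these findings to one and two dimensions. Similar transitions have been reported for $q$-oscillators [5] and for two-parameter deformations [6].

References [3,4] are the closest to the present work. Both split a level of zero energy from the partition function, and Reference [3] leaves the trapped gas open. For an ideal gas it is harmless to put the lowest level at zero, because a common shift of the levels is absorbed in the chemical potential. The quantum group Hamiltonian is nonlinear in the occupation numbers and does not have this freedom. One should therefore ask for which confinements the gas condenses, and what happens at $T_c$ when it does not.

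We answer both questions for every $N$, every $q>1$ and every dimension. Equation (14) gives the condensate density, and with it a necessary and sufficient condition for BEC. Equation (24) gives the exact large order behavior of the derivatives of the pressure at unit fugacity. It shows that a gas with hard walls, which never condenses, has a transition of infinite order. We also prove the monotonicity of $T_c$ and derive the laws that govern the limit $q\to1$.

Several ideas used here come from elsewhere. The passage to the thermodynamic limit follows the usual treatment of the ideal gas [7], and the use of complex zeros goes back to Yang and Lee [8]. Essential singularities at condensation were predicted by Andreev and Fisher, and proved for the Ising model by Isakov [9]. The mechanism found below, in which exponentially rare subsystems have zeros near the real axis, parallels that of Griffiths [10]. Interactions diagonal in the occupation numbers are known to be able to spread a condensate over many levels [11]. In the present model even this generalized condensation is absent.

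Section 2 defines the model and collects estimates for a single level. Section 3 derives the results, and Section 4 summarizes them.

## 2 $SU_q(N)$ bosons

We set Boltzmann's constant to one, take $q>1$, and write
$$Q=q^2,\qquad \eta=\ln Q,\qquad b=Q-1,\qquad \{n\}=(Q^n-1)/b .$$
The $SU_q(N)$ covariant fields [1,2] satisfy
$$\begin{gathered}\Phi_j\Phi_i=q\Phi_i\Phi_j\quad(i<j),\qquad \Phi_j\overline\Phi_i=q\overline\Phi_i\Phi_j\quad(i\ne j),\\ \Phi_i\overline\Phi_i-Q\overline\Phi_i\Phi_i=1+b\sum_{j>i}\overline\Phi_j\Phi_j .\end{gathered}\tag{1}$$
On the Fock state with occupation numbers $n_1,\dots,n_N$, the operator $\overline\Phi_i\Phi_i$ has eigenvalue $\{n_i\}Q^{n_{i+1}+\dots+n_N}$. These eigenvalues add up to $\{n_1+\dots+n_N\}$. With one copy of the algebra for each level $\varepsilon_\kappa$, the Hamiltonian is
$$\mathcal H=\sum_{\kappa}\varepsilon_\kappa\sum_{i=1}^N\overline\Phi_{i,\kappa}\Phi_{i,\kappa}=\sum_\kappa\varepsilon_\kappa\{n_\kappa\},\tag{2}$$
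where $n_\kappa$ is the total occupation of the level. For $N=2$ this is the model of Reference [3]. With $\nu=\beta\mu=\ln z$, the grand partition function is
$$\mathcal Z=\prod_\kappa f(\beta\varepsilon_\kappa,\nu),\qquad f(x,\nu)=\sum_{n=0}^\infty d_ne^{\nu n-x\{n\}},\qquad d_n=\binom{n+N-1}{N-1}.\tag{3}$$
Brackets $\langle\cdot\rangle$ denote averages over $n$ with these weights. For $x>0$ the function $f$ is entire in $\nu$, so only a level of zero energy imposes $z<1$.

The levels $0\le\varepsilon_0\le\varepsilon_1\le\dots$ depend on a volume $V$. We assume that, for positive constants $a,\sigma,c$,
$$\lim_{V\to\infty}\varepsilon_{\lceil Vt\rceil}=\left(\frac{\Gamma(a+1)t}{\sigma}\right)^{1/a}\quad(t>0),\qquad \varepsilon_\kappa\ge c\left(\frac{\kappa}{V}\right)^{1/a}\quad(\kappa\ge1).\tag{4}$$
Counting lattice points verifies this for a $D$-dimensional cube with periodic, Neumann or Dirichlet conditions. There $a=D/2$ and $\sigma T^a=\lambda_T^{-D}$, with $\lambda_T$ the thermal wavelength. It also holds for an isotropic harmonic trap, with $a=D$, $V=(\hbar\omega)^{-D}$ and $\sigma=1$.

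We further assume that the limit
$$r=\lim_{V\to\infty}\frac{\ln(1/\varepsilon_0)}{\eta V}\in[0,\infty]\tag{5}$$
exists. Periodic and Neumann conditions have $\varepsilon_0=0$, so $r=\infty$. Dirichlet conditions and the trap have $\varepsilon_0\propto V^{-1/a}$, so $r=0$.

In the following estimates, $c$ and $C$ are positive constants independent of $x$ and locally uniform in the other variables. The symbol $\asymp$ denotes two-sided bounds with such constants.

For $0<x\le b$, define $M\ge0$ by $x=bQ^{-M}$. Then $x\{n\}\asymp Q^{n-M}$ for $n\ge1$, and $d_n\asymp(1+n)^{N-1}$. Let $\nu>0$. We bound $f$ from below by its term $n=\lfloor M\rfloor$. To bound it from above, we use $1+n\le(1+M)(1+|n-M|)$ and note that
$$\sum_n(1+|n-M|)^{N-1}\exp\left(\nu(n-M)-cQ^{n-M}\right)$$
is bounded uniformly in $M$. This gives
$$f(x,\nu)\asymp(1+M)^{N-1}e^{\nu M}\qquad(x\le b,\ \nu>0).\tag{6}$$
Dividing two such estimates, we obtain
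$$\langle e^{h(n-M)}\rangle\le C\qquad(x\le b,\ \nu>0,\ \nu+h>0).\tag{7}$$
In particular, $\langle n\rangle=M+O(1)$ for $\nu>0$.

For $x\ge x_0>0$ and $n\ge1$ we have $x\{n\}\ge x+x_0(\{n\}-1)$. Hence, for every real $\nu$,
$$\sum_{n\ge1}d_ne^{\nu n-x\{n\}}\le Ce^{-x}\qquad(x\ge x_0).\tag{8}$$
Both $f$ and the average of any increasing function of $n$ increase with $\nu$. Equations (7) and (8) therefore give, for all $x>0$, all $k\ge1$ and $\nu$ bounded above,
$$\ln f+\langle n^k\rangle\le C_k\left(1+\ln^+\tfrac1x\right)^ke^{-x/2},\qquad x\langle\{n\}\rangle\le Ce^{-x/2}.\tag{9}$$
For $x\le b$, the last bound is Equation (7) with $h=\eta$.

## 3 Low temperature behavior

**Condensation.** The excited levels are described by the function
$$\psi(\nu)=\frac1{\Gamma(a)}\int_0^\infty x^{a-1}\ln f(x,\nu)\,dx .\tag{10}$$
For $N=2$ and $a=3/2$, $\psi$ and $\psi'$ are the functions $2g_{5/2}(z,q)$ and $2g_{3/2}(z,q)$ of Reference [3].

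The $\nu$-derivatives of $\ln f$ are the cumulants of $n$, so Equation (9) allows any number of differentiations under the integral. Thus $\psi$ is infinitely differentiable on the whole real line. Its second derivative is an integral of variances and is positive. By monotone convergence, $\psi'$ increases from $0$ to $\infty$.

Let $g$ be one of $\ln f$, $\langle n\rangle$ and $x\langle\{n\}\rangle$, and let $\nu_V\to\nu$. Equations (4) and (9) give, by dominated convergence,
$$\frac1V\sum_{\kappa\ge1}g(\beta\varepsilon_\kappa,\nu_V)=\int_0^\infty g(\beta\varepsilon_{\lceil Vt\rceil},\nu_V)\,dt\longrightarrow\frac{\sigma T^a}{\Gamma(a)}\int_0^\infty x^{a-1}g(x,\nu)\,dx .\tag{11}$$
For fixed $\nu<0$ the occupation of the lowest level is bounded. For fixed $\nu>0$ it equals $\eta^{-1}\ln(1/\varepsilon_0)+O(1)$ by Equation (7), and it is infinite if $\varepsilon_0=0$. The total density therefore tends to
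$$\sigma T^a\psi'(\nu)\quad(\nu<0),\qquad\qquad \sigma T^a\psi'(\nu)+r\quad(\nu>0).\tag{12}$$

Now choose $\nu_V$ so that the mean density equals a given $\rho$, and define
$$\rho_c=\sigma T^a\psi'(0),\qquad T_c=\left(\frac{\rho}{\sigma\psi'(0)}\right)^{1/a}.\tag{13}$$
The density at finite $V$ increases with $\nu$, and its limit (12) increases strictly wherever it is finite. Hence $\nu_V$ converges. The limit $\nu$ is negative for $\rho<\rho_c$, zero for $\rho_c\le\rho\le\rho_c+r$, and positive for $\rho>\rho_c+r$. Subtracting from $\rho$ the excited density given by Equation (11), we find
$$\boxed{\ \rho_0\equiv\lim_{V\to\infty}\frac{\langle n_0\rangle}{V}=\min\left\{\rho\left[1-(T/T_c)^a\right]_+,\ r\right\}\ }\tag{14}$$
where $[y]_+=\max(y,0)$. *The gas condenses if and only if $T<T_c$ and $r>0$.*

The same dominated convergence shows that the excited levels below an energy $\delta$ carry a limiting density that vanishes as $\delta\to0$. There is thus no generalized condensate. For Dirichlet conditions and for the trap, the lowest level holds
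$$\langle n_0\rangle=O(1)\quad(T>T_c),\qquad \langle n_0\rangle=\frac{\ln V}{a\eta}+O(1)\quad(T<T_c).\tag{15}$$

By Equation (9), the energy of the lowest level is bounded. Equation (11) and an integration by parts then give the energy density $u=a\sigma T^{a+1}\psi(\nu)$. Where $\nu\ne0$, the excited density $\sigma T^a\psi'(\nu)$ is locally constant in $T$, so $T\,d\nu/dT=-a\psi'/\psi''$. The heat capacity per particle is then
$$C_v=\frac1\rho\frac{du}{dT}=\frac{\sigma T^a}{\rho}\left(a(a+1)\psi-a^2\frac{\psi'^2}{\psi''}\right).\tag{16}$$
On an interval where $\nu=0$ the second term is absent. Consequently
$$\Delta C_v\equiv C_v(T_c^-)-C_v(T_c^+)=\begin{cases}a^2\psi'(0)/\psi''(0)>0,&r>0,\\ 0,&r=0.\end{cases}\tag{17}$$
For $r=\infty$, $N=2$ and a box with $D\le3$, this is the jump of References [3,4]. If $0<r<\rho$, the condensate saturates at $T_c(1-r/\rho)^{1/a}$, where there is a second jump equal to $-(1-r/\rho)\Delta C_v$. If $r=0$, the pressure is $\sigma T^{a+1}\psi(\nu)$ for all $\nu$, and $C_v$ is infinitely differentiable at every temperature.

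**The singularity at $z=1$.** To decide whether a transition remains for $r=0$, we must find where $\psi$ is analytic.

Fix $\nu\neq0$, and put $n_*=M$ if $\nu>0$ and $n_*=0$ if $\nu<0$. For $x\le b$ we have $\langle e^{|\nu||n-n_*|/2}\rangle\le C$. For $\nu>0$ this follows from Equation (7), and for $\nu<0$ from $1\le f\le(1-e^\nu)^{-N}$. Thus $|\langle e^{h(n-n_*)}\rangle-1|\le1/2$ on a complex disc $|h|\le\delta$ that does not depend on $x$. On this disc
$$\ln f(x,\nu+h)=\ln f(x,\nu)+hn_*+\ln\langle e^{h(n-n_*)}\rangle$$
is holomorphic and $O(1+M)$. For $x\ge x_0$ and any real $\nu$, Equation (8) gives
$$|\langle e^{hn}\rangle-1|\le C|h|e^{-x}\qquad(|h|\le1).\tag{18}$$
Taking $x_0=b$ and integrating over $x$, we see that $\psi$ is analytic at every $\nu\ne0$.

At $\nu=0$ we need the complex zeros of $f$ for small $x$. Let $L$ be a random nonnegative integer with $\mathbb P(L\ge n)=e^{-x\{n\}}$. Then
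$$f(x,\nu)=\mathbb E\sum_{n=0}^Ld_ne^{\nu n}.$$
Put $\ell=L+(N+1)/2$ and $\Lambda=\mathbb E\,\ell$. For $n\ge1$ we have $\mathbb P(L\ge n)\le\exp(-cQ^{n-M})$ and $\mathbb P(L<n)\le CQ^{n-M}$. Hence
$$\mathbb E\,e^{\eta|\ell-\Lambda|/2}\le C.\tag{19}$$
In $\mathbb EL=\sum_{n\ge1}e^{-x\{n\}}$ we shift the index by $\lfloor M\rfloor$. The same tail bounds permit the limit $M\to\infty$, which gives
$$\begin{gathered}\Lambda=M+\gamma(M)+o(1),\\ \gamma(t)=\frac{N+1}2-t+\sum_{i\ge1}e^{-Q^{i-t}}-\sum_{i\le0}\left(1-e^{-Q^{i-t}}\right).\end{gathered}\tag{20}$$
The function $\gamma$ is real, continuous and of period one.

Let $w$ range over a bounded subset of $\mathbb C$, and put $p(s)=s^{N-1}e^{ws/\Lambda}$. For $s\ge0$ and $i=0,1,2$,
$$|p^{(i)}(s)|\le C\Lambda^{N-1-i}e^{Cs/\Lambda}.$$
The factors of $\Gamma(N)d_n=(n+1)\cdots(n+N-1)$ are symmetric about $s=n+N/2$. Their product is therefore $s^{N-1}$ for $N\le2$, and $s^{N-1}+O(s^{N-3})$ for $N\ge3$.

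The midpoint rule replaces $\sum_{n\le L}p(n+N/2)$ by the integral of $p$ over $[(N-1)/2,\ell]$, with error at most $\ell\sup_{[0,\ell]}|p''|$. Moving the lower limit to zero costs $O(1)$ for $N\ge2$ and nothing for $N=1$. Altogether,
$$\Gamma(N)e^{Nw/(2\Lambda)}\sum_{n=0}^Ld_ne^{wn/\Lambda}=\int_0^\ell p(s)\,ds+O\left(\Lambda^{N-2}e^{C\ell/\Lambda}\right).$$
Taylor's formula gives
$$\int_0^\ell p\,ds=\int_0^\Lambda p\,ds+(\ell-\Lambda)p(\Lambda)+O\left(\Lambda^{N-2}(\ell-\Lambda)^2e^{C|\ell-\Lambda|/\Lambda}\right).$$
The linear term has zero mean, and Equation (19) controls the remainders once $\Lambda$ is large. Taking expectations, we obtain
$$\begin{gathered}G_x(w)\equiv\Gamma(N)\Lambda^{-N}e^{Nw/(2\Lambda)}f(x,w/\Lambda)=G(w)+O(\Lambda^{-2}),\\ G(w)=\int_0^1t^{N-1}e^{wt}dt.\end{gathered}\tag{21}$$

The function $G$ is entire and of exponential type. If it had no zeros, Hadamard's theorem would make $\ln G$ linear, whereas $(\ln G)''(0)$ is a positive variance. Its zeros are simple, because $wG'+NG=e^w$. Let $w_1,\dots,w_J$ be the zeros of smallest modulus $R_0$, and choose $R>R_0$ so that $|w|\le R$ contains no others.

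By Equation (21), Rouché's theorem and Cauchy's estimates, there is an $x_0>0$ such that the following holds for $x\le x_0$. The function $G_x$ has exactly $J$ zeros in $|w|\le R$, located at $w_j(x)=w_j+O(\Lambda^{-2})$, and $|G_x'/G_x|\le C$ on $|w|=R$.

We integrate $w^{-k}G_x'/G_x$ around that circle. For $k\ge2$ the residue at the origin is $\Lambda^{-k}\partial_\nu^k\ln f(x,0)/(k-1)!$. Therefore, uniformly in $k\ge2$ and $x\le x_0$,
$$\frac{\partial_\nu^k\ln f(x,0)}{(k-1)!}=-\sum_{j=1}^J\left(\frac{\Lambda}{w_j(x)}\right)^k+O\left(\frac{\Lambda^k}{R^k}\right).\tag{22}$$
By Equation (20), $\Lambda/w_j(x)=(M+\gamma(M)+o(1))/w_j$.

It remains to integrate over $x$. With $\lambda=a\eta$ we have $x^{a-1}|dx|=\eta b^ae^{-\lambda M}dM$. Every term in Equation (22) thus leads to an integral of the form
$$I_k=\int_{M_0}^\infty e^{-\lambda M}\left(M+\gamma(M)+\epsilon(M)\right)^kdM,$$
where $\epsilon$ is complex, tends to zero as $M\to\infty$, and satisfies $|\gamma+\epsilon|\le K$ for a constant $K$.

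Consider the probability density $\lambda^{k+1}M^ke^{-\lambda M}/k!$ as $k\to\infty$. Under it, $k/M\to\lambda$ in probability. The fractional part of $M$ becomes uniform, since its Fourier coefficients $(1-2\pi i j/\lambda)^{-k-1}$ tend to zero for $j\ne0$.

The part of $I_k$ with $M<k/(2\lambda)$ is bounded in modulus by
$$e^{\lambda K}\int_0^{K+k/(2\lambda)}e^{-\lambda M}M^kdM=o\left(k!/\lambda^{k+1}\right).$$
On the remaining range, $(1+(\gamma+\epsilon)/M)^k$ is bounded in modulus by $e^{2\lambda K}$, and its difference from $e^{\lambda\gamma(M)}$ tends to zero in probability. Hence
$$I_k=\frac{k!}{\lambda^{k+1}}\left(\int_0^1e^{\lambda\gamma(t)}dt+o(1)\right).\tag{23}$$

The remainder in Equation (22) is therefore suppressed by the factor $(R_0/R)^k$. By Equation (18) and Cauchy's estimates, the range $x\ge x_0$ contributes only $O(C^kk!)$ to $\psi^{(k)}(0)$. We conclude that, as $k\to\infty$,
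$$\boxed{\ \psi^{(k)}(0)=-\mathcal A\,\frac{k!\,(k-1)!}{(a\eta R_0)^k}\left(\sum_{j=1}^J\left(\frac{R_0}{w_j}\right)^k+o(1)\right)\ }\tag{24}$$
with the positive amplitude
$$\mathcal A=\frac{b^a}{\Gamma(a+1)}\int_0^1e^{a\eta\gamma(t)}dt .$$
By Dirichlet's approximation theorem, the sum in Equation (24) comes arbitrarily close to $J$ for infinitely many $k$. Thus
$$\limsup_{k\to\infty}\left(\frac{|\psi^{(k)}(0)|}{(k!)^2}\right)^{1/k}=\frac1{2aR_0\ln q}.\tag{25}$$
*The Taylor series of $\psi$ at $z=1$ has zero radius of convergence.* In particular, $\psi$ has no analytic continuation through that point from either side.

For $SU_q(2)$, the zeros of $G$ are the nonzero roots of $(1-w)e^w=1$, and none is real. Writing $w=-s+it$, we find $e^s\sin t=t$, which forces $s>0$, and $|w|^2=e^{2s}-1-2s$. The modulus therefore determines a root up to conjugation. Hence $J=2$, and the sum in Equation (24) is $2\cos(k\arg w_1)$.

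Finally, let $r=0$ and suppose that $C_v$ were analytic at $T_c$. Then $u$ and $P(T)=\psi(\nu(T))$ would be analytic there. So would $\nu(T)$, because $dP/dT=\rho(\sigma T^a)^{-1}d\nu/dT$. Since $d\nu/dT\ne0$, the function $\psi$ would be analytic at zero, contrary to Equation (25). *For $r=0$, the heat capacity is smooth at all temperatures and analytic at all temperatures except $T_c$.*

**Dependence on $q$.** From now on $\nu=0$. Since $\{n\}=\sum_{j=0}^{n-1}Q^j$, raising $q$ multiplies the weights in Equation (3) by a nonincreasing, nonconstant function of $n$. Such a function has negative covariance with $n^k$, so every moment $\langle n^k\rangle$ decreases strictly with $q$. By Equation (13), *$T_c$ is strictly increasing in $q$.*

As $q\to\infty$ only $n=0$ and $n=1$ survive. Dominated convergence gives the saturation values
$$T_c\to\left(\frac{\rho}{-\sigma\,\mathrm{Li}_a(-N)}\right)^{1/a},\qquad \Delta C_v\to a^2\frac{\mathrm{Li}_a(-N)}{\mathrm{Li}_{a-1}(-N)},\tag{26}$$
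where $\mathrm{Li}$ is the polylogarithm. Here and below $\Delta C_v$ refers to $r>0$.

The limit $q\to1$ requires two bounds with constants independent of $\eta\le1$. Let $m_\eta(x)$ and $v_\eta(x)$ be the mean and variance of $n$. At $\eta=0$ the distribution is negative binomial, with $m_0=N/(e^x-1)$ and $\langle n^k\rangle_0\le C_kx^{-k}e^{-x/2}$. By monotonicity, this bound on the moments holds for all $\eta$.

Put $x=\eta y$. The ratio of successive weights is $\frac{n+N}{n+1}e^{-xQ^n}$, which is at most $e^{-\eta/2}$ once $\eta n\ge2N+\ln^+(1/y)$. Beyond that point the distribution is stochastically dominated by a geometric one with this ratio. We obtain the first bound,
$$\eta^k\langle n^k\rangle\le C_k\min\left\{\left(1+\ln^+\tfrac1y\right)^k,\ y^{-k}\right\}.\tag{27}$$

Next let $X=x(\{n\}-n)$, so that $0\le X\le x\eta n^2e^{\eta n}$. By Jensen's inequality,
$$m_0-m_\eta=\frac{\langle(n-m_0)(1-e^{-X})\rangle_0}{\langle e^{-X}\rangle_0}\le\langle nX\rangle_0\,e^{\langle X\rangle_0}.\tag{28}$$
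For $x\ge2\eta$, comparison with the negative binomial distribution at $x/2$ gives $\langle n^ke^{\eta n}\rangle_0\le C_kx^{-k}e^{-x/4}$. For $x<2\eta$ we use $m_0\le N/x$. These give the second bound,
$$0\le m_0-m_\eta\le C\eta\,x^{-2}e^{-x/4}.\tag{29}$$

Let $m(y)$ and $v(y)$ be the mean and variance of the density proportional to $t^{N-1}\exp(-ye^t)$ on $t>0$. With $t=\eta n$, the sums defining the moments of $n$ are Riemann sums, whose tails are controlled by $\{n\}\ge n$. Hence $\eta m_\eta(\eta y)\to m(y)$ and $\eta^2v_\eta(\eta y)\to v(y)$. Define
$$B=\frac1{\Gamma(a)}\int_0^\infty y^{a-1}v(y)\,dy\qquad(a<2),$$
$$A=\frac1{\Gamma(a)}\int_0^\infty y^{a-1}m(y)\,dy\qquad(a<1),$$
$$A=\frac1{\Gamma(a)}\int_0^\infty y^{a-1}\left(\frac Ny-m(y)\right)dy\qquad(1<a<2).$$
Equations (27) and (29) show that these integrals converge. They are positive, since the covariance argument above gives $m(y)<N/y$.

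The same bounds justify dominated convergence in the variable $y$. Writing $\simeq$ when the ratio of the two sides tends to one, we get $\psi''(0)\simeq B\eta^{a-2}$ for $a<2$, and
$$\psi'(0)\simeq A\eta^{a-1}\quad(a<1),\qquad N\zeta(a)-\psi'(0)\simeq A\eta^{a-1}\quad(1<a<2).$$
For $a=1$ we use Equation (27) for $x<\eta$ and Equation (29) for $x>\eta$. This gives $\psi'(0)=N\ln(1/\eta)+O(1)$.

For $a>2$ we take the limit at fixed $x$. The bound on $\langle n^2\rangle_0$ gives $\psi''(0)\to N\zeta(a-1)$. Since $X/\eta\to xn(n-1)/2$, the identity in Equation (28) gives
$$\frac{m_0-m_\eta}{\eta}\to\frac x2N(N+1)\sum_{j\ge2}j(j-1)e^{-jx}.$$
Equation (29) allows us to integrate this limit, with the result
$$N\zeta(a)-\psi'(0)\simeq\tfrac12aN(N+1)\left(\zeta(a-1)-\zeta(a)\right)\eta .$$

Let $T_c^{BE}$ be the critical temperature of the ideal gas with $N$ species. Substitution in Equations (13) and (17) yields the following laws as $\eta=2\ln q\to0$.

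| Case | Critical temperature | Leading term of $\Delta C_v$ |
|---|---|---|
| Box, $D=1$ | $T_c\simeq\left(\dfrac{\rho}{\sigma A}\right)^2\eta$ | $\dfrac{A}{4B}\,\eta$ |
| Box, $D=2$; trap, $D=1$ | $T_c\simeq\dfrac{\rho}{\sigma N\ln(1/\eta)}$ | $\dfrac NB\,\eta\ln\dfrac1\eta$ |
| Box, $D=3$ | $\dfrac{T_c}{T_c^{BE}}-1\simeq\dfrac{2A}{3N\zeta(3/2)}\sqrt\eta$ | $\dfrac{9N\zeta(3/2)}{4B}\sqrt\eta$ |
| $a>2$, including the trap in $D=3$ | $\dfrac{T_c}{T_c^{BE}}-1\simeq\dfrac{N+1}2\left(\dfrac{\zeta(a-1)}{\zeta(a)}-1\right)\eta$ | $a^2\dfrac{\zeta(a)}{\zeta(a-1)}$ |

The entries for $T_c$ hold for every $r$. For a trap, the last column applies when the zero-point energy is subtracted from all levels in Equation (2), which defines a different Hamiltonian with $r=\infty$.

## 4 Conclusions

For $q>1$, a level of small energy $\varepsilon$ holds about $\ln(T/\varepsilon)/(2\ln q)$ particles at any fixed fugacity above one. This logarithm determines when the quantum group gas condenses. The transition of References [3,4] occurs for every $SU_q(N)$ and in every dimension, provided that the lowest level is at most exponentially small in the volume. With hard walls, or in a harmonic trap with its zero-point energy, there is neither a condensate nor a jump in $C_v$. A comparison with trapped atoms, as proposed in Reference [3], must therefore treat the zero of the one-particle energy as part of the model.

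The temperature $T_c$ is a singular point for all these boundary conditions. When there is no condensate, the transition is of infinite order, and the occupation of the lowest level changes from bounded to logarithmic in the volume for hard walls and traps. When there is a condensate, Equation (24) shows that the normal phase cannot be continued analytically through it.

The derivations of Equations (14) and (24) use only that $\{0\}=0$, $\{1\}=1$, and that $\{n\}$ is increasing with $\{n\}\simeq Q^n/b$. They therefore also cover Equation (2) with the two-parameter numbers $(q_1^{2n}-q_2^{2n})/(q_1^2-q_2^2)$ of Reference [6]. For $q_1>\max(1,q_2)$ and $q_2>0$, one takes $Q=q_1^2$ and $b=q_1^2-q_2^2$.

The square root laws explain the sensitivity near $q=1$ seen numerically in Reference [3], and Equation (26) gives the plateau seen at large $q$. We have not proved that the jump is monotone between these two limits, and our asymptotics for $q\to1$ omit the borderline case $a=2$.
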